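# A short proof of the Bourgain–Chang theorem on $k$-fold sums and products

Claude

*Autonomous unpublished manuscript*

## Section 1. The theorem and the plan of the proof

This note gives a short, self-contained proof of the following result of Bourgain and Chang [B-C]. Here $kA$ and $A^{(k)}$ are the sets of all sums and of all products of $k$ elements of $A$, with repetitions allowed.

**Theorem.** *To each positive integer $b$ there corresponds a positive integer $k=k(b)$ such that every finite set $A\subset\mathbb Z$ with $N\ge 2$ elements satisfies*
$$
\max\big(|kA|,\ |A^{(k)}|\big)>N^b. \tag{1.1}
$$

The subject goes back to Erdős and Szemerédi [E-S], who conjectured that the maximum in (1.1) is at least $c_{k,\varepsilon}N^{k-\varepsilon}$. The proof in [B-C] combines an inequality of Chang [Ch] with Freiman's lemma, the Balog–Szemerédi–Gowers theorem and a long induction on scales.

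The simplest earlier proof known to us, and the closest to ours, is that of Pálvölgyi and Zhelezov [P-Z] (see also the account in [Gr]). They encode $A$ as a tree by means of prime valuations, and show that this tree contains either a large shallow subtree or a large binary subtree. In the first case Chang's inequality gives many sums. In the second, many products come from a sumset theorem for quasicubes [M-R-S-Z], whose short proof [G-M-R-S-Z] rests on the Prékopa–Leindler inequality. The structured subset can also be found by entropy methods [G-M-T], or from the weak polynomial Freiman–Ruzsa theorem [G-G-M-T].

Of these ingredients we keep only Chang's inequality for a single prime, which is reproved in a few lines. No structured subset is extracted. The rest is one induction, closed by the inequality between arithmetic and geometric means.

Fix an integer $h\ge2$ and put
$$
C=\binom{2h}{2},\qquad L=(2h^2)^h,\qquad k=hL. \tag{1.2}
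$$
Note that $(1+C)^h\le L$. Let $A$ be a nonempty finite subset of $\mathbb Z_+=\{1,2,\dots\}$. Write $F_A(\theta)=\sum_{a\in A}e^{2\pi i a\theta}$, and let $\|\cdot\|$ be the norm of $L^{2h}(\mathbb R/\mathbb Z)$. By orthogonality, $\|F_A\|^{2h}$ is the number of solutions of
$$
a_1+\cdots+a_h=a_{h+1}+\cdots+a_{2h},\qquad a_i\in A. \tag{1.3}
$$
For a prime $p$, let $v_p(a)$ be the exponent of $p$ in $a$. The *$p$-fibers* of $A$ are the nonempty sets of the form $\{a\in A: v_p(a)=v\}$. Chang's inequality reads as follows.

**Proposition 1** (see [Ch], Proposition 6). *For every nonempty finite $A\subset\mathbb Z_+$ and every prime $p$,*
$$
\|F_A\|^2\le C\sum_B\|F_B\|^2, \tag{1.4}
$$
*where $B$ runs over the $p$-fibers of $A$.*

We shall use it to bound the number of solutions of (1.3) directly by the size of a product set.

**Proposition 2.** *Let $k$ be given by (1.2). For every nonempty finite $A\subset\mathbb Z_+$,*
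$$
\|F_A\|^{2h}\le |A|^h\,|A^{(k)}|. \tag{1.5}
$$

**Proof of the Theorem assuming Proposition 2.** Let $B\subset\mathbb Z_+$ be finite and nonempty, and let $r(x)$ be the number of $h$-tuples of elements of $B$ with sum $x$. By Cauchy–Schwarz,
$$
|B|^{2h}=\Big(\sum_{x\in hB}r(x)\Big)^2\le |hB|\sum_x r(x)^2=|hB|\,\|F_B\|^{2h}.
$$
Together with (1.5), this gives
$$
|hB|\cdot|B^{(k)}|\ge|B|^h. \tag{1.6}
$$

Now take $h=6b$, and let $A\subset\mathbb Z$ have $N\ge2$ elements. If $N\le3$, then already $|kA|\ge k+1>3^b\ge N^b$. If $N\ge4$, then $A$ or $-A$ contains a set $B$ of $n\ge(N-1)/2$ positive integers. In this case $n\ge2$, so $N\le 2n+1<n^3$. Since $k\ge h$, (1.6) yields
$$
|kA|\cdot|A^{(k)}|\ge|hB|\cdot|B^{(k)}|\ge n^{6b}>N^{2b},
$$
and (1.1) follows. ∎

Proposition 2 is the diagonal case of Proposition 3 below, which concerns $k$ different sets and can therefore be proved by induction.

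Two features of that induction are borrowed. Keeping only the two best fibers of a set is the idea behind the binary subtrees of [P-Z]. Splitting each of $k$ sets in two and sorting the resulting ratios is familiar from lower bounds for sums of subsets of $\{0,1\}^d$; see [B-I-K-M, §2.1], which reproves a theorem of [L-L-S] and [B-K-M-P]. The step that appears to be new is to let the induction carry the normalized number of solutions of (1.3), in place of a cardinality. This makes the structure theory unnecessary, and it means that no sharp sumset inequality is needed.

## Section 2. Reduction to a statement about $k$ sets, and two estimates on fibers

For nonempty finite $A\subset\mathbb Z_+$, define
$$
\rho(A)=\frac{\|F_A\|^2}{|A|}.
$$
This number is positive, and it equals $1$ when $|A|=1$. We write $A_1\cdots A_k=\{a_1\cdots a_k: a_i\in A_i\}$.

**Proposition 3.** *Let $L$ and $k$ be given by (1.2). For all nonempty finite sets $A_1,\dots,A_k\subset\mathbb Z_+$,*
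$$
|A_1\cdots A_k|\ge\prod_{i=1}^k\rho(A_i)^{1/L}. \tag{2.1}
$$

**Deduction of Proposition 2.** Take every $A_i$ equal to $A$. Since $k/L=h$, (2.1) becomes $|A^{(k)}|\ge\rho(A)^h$, which is (1.5). ∎

**Proof of Proposition 1.** This is Chang's argument. Given a solution of (1.3), let $v$ be the least of the numbers $v_p(a_i)$. It is attained at least twice, since otherwise (1.3) would fail modulo $p^{v+1}$. Hence two of the $2h$ variables lie in the same fiber.

Fix one of the $C$ pairs of positions, and fix a fiber $B$. The number of solutions with both of these variables in $B$ is the integral of a product of $2h$ functions. Two of them have modulus $|F_B|$ and the others have modulus $|F_A|$. Summing over pairs and fibers and applying Hölder's inequality, we get
$$
\|F_A\|^{2h}\le C\sum_B\int_0^1|F_B|^2|F_A|^{2h-2}\,d\theta\le C\sum_B\|F_B\|^2\,\|F_A\|^{2h-2}.
$$
Division by $\|F_A\|^{2h-2}$ gives (1.4). ∎

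The next lemma shows that one fiber can be exempted from the factor $C$.

**Lemma 2.2.** *Suppose that $A$ has at least two $p$-fibers. List them in nonincreasing order of $\rho$, and let $A'$ and $A''$ be the first two. Then*
$$
\rho(A)\le\rho(A')+C\rho(A'').
$$

**Proof.** Let $R=A\setminus A'$. Every fiber $B$ of $R$ satisfies $\|F_B\|^2\le\rho(A'')|B|$, so Proposition 1 gives $\|F_R\|^2\le C\rho(A'')|R|$. By the triangle inequality and Cauchy–Schwarz,
$$
\|F_A\|\le\sqrt{\rho(A')\,|A'|}+\sqrt{C\rho(A'')\,|R|}\le\sqrt{\rho(A')+C\rho(A'')}\ \sqrt{|A|}.
$$
Squaring gives the lemma. ∎

## Section 3. Proof of Proposition 3: the induction

We use induction on $|A_1|+\cdots+|A_k|$. If all the sets are singletons, both sides of (2.1) equal $1$. Otherwise some $A_i$ contains two distinct positive integers, and we fix a prime $p$ for which that set has at least two $p$-fibers.

**Step 1.** *We select at most two fibers from each set.*

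If $A_i$ has at least two fibers, take $A_i'$ and $A_i''$ as in Lemma 2.2 and put $t_i=\rho(A_i'')/\rho(A_i')\in(0,1]$. If $A_i$ has only one fiber, put $A_i'=A_i$ and $t_i=0$. In both cases
$$
\rho(A_i)\le\rho(A_i')\,(1+Ct_i). \tag{3.1}
$$
Renumber the sets so that $t_1\ge t_2\ge\cdots\ge t_k$, and write
$$
G=\prod_{i=1}^k\rho(A_i')^{1/L}.
$$

**Step 2.** *We show that*
$$
|A_1\cdots A_k|\ge G\,(1+t_1+\cdots+t_L). \tag{3.2}
$$

Let $m$ be the largest index $j\le L$ with $t_j>0$. For $i\le m$, let $d_i\ne0$ be the value of $v_p$ on $A_i''$ minus its value on $A_i'$. Put $S_0=\emptyset$ and
$$
S_j=\{i\le j:\ d_i\text{ has the same sign as }d_j\}\qquad(1\le j\le m).
$$
For $0\le j\le m$, consider the product set
$$
P_j=\prod_{i\in S_j}A_i''\cdot\prod_{i\notin S_j}A_i'\ \subset\ A_1\cdots A_k.
$$

The function $v_p$ is constant on $P_j$, and its value there is its value on $P_0$ plus $\sigma_j=\sum_{i\in S_j}d_i$. For $j\ge1$, the number $\sigma_j$ is nonzero and has the sign of $d_j$. If $j<j'$ and $d_j,d_{j'}$ have the same sign, then $S_j\subsetneq S_{j'}$, so $|\sigma_j|<|\sigma_{j'}|$. Thus $\sigma_0,\dots,\sigma_m$ are distinct, and the sets $P_0,\dots,P_m$ are pairwise disjoint.

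Each $P_j$ is a product of $k$ fibers, one from each $A_i$, and at least one of these is a proper subset of its $A_i$. The induction hypothesis therefore applies. It gives $|P_0|\ge G$ and, for $1\le j\le m$,
$$
|P_j|\ge G\prod_{i\in S_j}t_i^{1/L}\ge G\,t_j^{|S_j|/L}\ge G\,t_j.
$$
Here we used that $t_i\ge t_j$ for $i\in S_j$, that $|S_j|\le L$, and that $t_j\le1$. Since $t_j=0$ for $m<j\le L$, adding these bounds proves (3.2).

**Step 3.** *We compare (3.1) with (3.2).*

Let $t=(t_1+\cdots+t_k)/k\in[0,1]$. By (3.1), the inequality between arithmetic and geometric means, and $k=hL$,
$$
\prod_{i=1}^k\rho(A_i)^{1/L}\le G\prod_{i=1}^k(1+Ct_i)^{1/L}\le G\,(1+Ct)^h. \tag{3.3}
$$
Expand the last power by the binomial theorem, and use $t^s\le t$ for $s\ge1$. This gives
$$
(1+Ct)^h\le1+(1+C)^h\,t\le1+Lt\le1+t_1+\cdots+t_L. \tag{3.4}
$$
The final inequality holds because the mean of the $L$ largest $t_i$ is at least the mean of all of them.

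Combining (3.2), (3.3) and (3.4) gives (2.1). This completes the proof of Proposition 3, and hence of the Theorem. ∎

## Section 4. Closing remarks

(1) The proof gives the explicit value $k(b)=6b\,(72b^2)^{6b}$. For large $k$, therefore, (1.1) holds with $b\ge c\log k/\log\log k$, where $c>0$ is absolute. This is the order obtained in [P-Z], while [B-C] has $k(b)=\exp(O(b^4))$. An example essentially due to Erdős and Szemerédi, recorded in [P-Z, §1], shows that the order is best possible for a statement covering all $N\ge2$.

(2) The same argument recovers the $\Lambda_q$ estimate on which [B-C] is based. For nonempty finite $A\subset\mathbb Z_+$, let $\lambda_{2h}(A)$ be the maximum of $\|\sum_{a\in A}c_ae^{2\pi ia\theta}\|$ subject to $\sum|c_a|^2\le1$. Since $2h$ is even, it suffices to consider $c_a\ge0$.

Proposition 1 holds with such coefficients, by counting the solutions of (1.3) with weights. Lemma 2.2 then holds for $\lambda_{2h}^2$ in place of $\rho$, with cardinalities replaced by sums of $c_a^2$ in its proof. Moreover, Section 3 uses the values of $L$ and $k$ only through the relations $(1+C)^h\le L$ and $k=hL$, and in these $h$ may be replaced by any integer $s\ge1$, with $C$ unchanged. Hence
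$$
\lambda_{2h}(A)^{2s}\le|A^{(sL)}|,\qquad L=(2h^2)^s.
$$
If $|A\cdot A|\le K|A|$, Plünnecke's inequality states that $|A^{(n)}|\le K^n|A|$ for all $n\ge1$. It follows that $\lambda_{2h}(A)\le K^{L/2}|A|^{1/(2s)}$. As $h$ and $s$ are arbitrary, this is Proposition 2 of [B-C] for sets of positive integers.

(3) By clearing denominators, the Theorem extends to finite subsets of $\mathbb Q$. The proof needs valuations that distinguish the elements of $A$, so it does not cover arbitrary real sets. For those the statement is known by deeper methods, through work of Mudgal combined with [G-G-M-T]; see the introduction of that paper.
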